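\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\cc}{\mathbb C}
\newcommand{\ff}{\mathbb F}
\newcommand{\zz}{\mathbb Z}
\newcommand{\qq}{\mathbb Q}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\vp}{\varpi}
\newcommand{\ep}{\epsilon}
\newcommand{\lam}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Gr}{\mathcal{G}r}
\newcommand{\Psm}{\mathbf{Psm}}
\newcommand{\bT}{\mathbb T}
\newcommand{\sT}{\mathsf T}
\newcommand{\pH}{{}^{\mathrm p}\!H}
\newcommand{\pT}[1]{\pH^{#1}_{\mathrm{Tate}}}
\newcommand{\Sm}{\overline{S}{}^{-}}
\newcommand{\Omin}{\mathcal O_{\min}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Perv}{Perv}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\res}{res}

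\swapnumbers
\theoremstyle{plain}
\newtheorem{Thm}[subsubsection]{Theorem}
\newtheorem{Lem}[subsubsection]{Lemma}
\newtheorem{Prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[subsubsection]{Definition}
\newtheorem{Rem}[subsubsection]{Remark}

\title[Smith theory and Frobenius contraction]{Smith theory and Frobenius contraction in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be a prime and let $G$ be a complex reductive group. The $p$-th roots of unity act on the affine Grassmannian of $G$ by loop rotation, and the fixed locus contains a second copy of the Grassmannian. We prove, for every $p$, that the perverse Tate cohomology of the resulting Smith functor is naturally isomorphic to the Frobenius contraction functor of Gros and Kaneda. Leslie and Lonergan obtained this for odd good primes. We then show that, on tilting sheaves, the passage to perverse cohomology can be omitted if and only if $p$ is good. For every bad prime there is a tilting sheaf whose Smith localization does not come from any direct sum of shifted perverse sheaves.
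\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\ff$ be a field of characteristic $p>0$ and let $\vp\subset\cc^\times$ be the group of $p$-th roots of unity. When $\vp$ acts on a complex variety $X$, Treumann's Smith functor \cite{Tr} turns equivariant complexes on $X$ into objects of a $2$-periodic \emph{Tate category} on $X^\vp$. Applications to representation theory require a way back from this category to perverse sheaves. We study this problem for the affine Grassmannian, with no hypothesis on $p$.

Let $G$ be a connected complex reductive group, and let $\vp$ act on $\Gr=G((t))/G[[t]]$ by loop rotation. The fixed locus contains
\[
Y=G((t^p))/G[[t^p]]\cong\Gr
\]
as a union of connected components. Restriction to $Y$, followed by projection to the Tate category, defines a functor
\[
\Psm:\Perv_{sph}(\Gr;\ff)\lra \mathrm{Sh}_c(Y;\mathcal T_0).
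\]
Leslie and Lonergan \cite{LL} compose it with a \emph{perverse Tate cohomology} functor $\pT0$ and obtain an endofunctor of $\Perv_{sph}(\Gr;\ff)$. By the geometric Satake equivalence \cite{MV}, this is an endofunctor of $\Rep(G^\vee_\ff)$. Their main theorem identifies it, for $p$ odd and good for $G$, with the Frobenius contraction
\[
M\longmapsto M^\phi=\bigoplus_\mu M_{p\mu}
\]
of Gros and Kaneda \cite{GK0,GK}. Our main result removes both restrictions on $p$.

\begin{Thm}\label{Thm: main}
Let $p$ be any prime and $G$ any connected reductive group. For each $n\in\zz$ there is an isomorphism
\[
\pT n\,\Psm(M)\cong M^\phi,
\]
natural in $M\in\Perv_{sph}(\Gr;\ff)\cong\Rep(G^\vee_\ff)$.
\end{Thm}

The new cases are $p=2$ in all types, $p=3$ in the exceptional types, and $p=5$ in type $E_8$. The proof is uniform in $p$, does not use the theorem of \cite{LL}, and gives the isomorphism explicitly on weight spaces.

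\subsection{Smith theory and perversity}
Let $\bT$ be the functor which gives a complex on $Y$ the trivial $\vp$-action and projects it to the Tate category. The strongest statement one could hope for is that $\Psm(M)\cong\bT(M^\phi)$, without taking cohomology. Treumann proposed that Smith functors should factor through perverse sheaves in this manner; see \cite[\S1.2]{Tr} and the perversity conjecture announced there. We first give a sufficient condition.

\begin{Thm}\label{Thm: criterion}
Suppose that $\Hom_{D^b_c(Y;\ff)}(M^\phi,M^\phi[j])=0$ for all odd $j$. Then $\Psm(M)\cong\bT(M^\phi)$.
\end{Thm}

This applies whenever $M^\phi$ is a parity complex in the sense of \cite{JMW1}, whether or not $M$ is one. For instance, when $p$ is good it applies to tilting modules and to their Frobenius twists. In general, however, the stronger statement is false, and on tilting modules we determine exactly when it holds.

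\begin{Thm}\label{Thm: sharp}
The following are equivalent.
\begin{enumerate}
\item The prime $p$ is good for $G$.
\item $\Psm(M)\cong\bT(M^\phi)$ for every tilting module $M$.
\item For every tilting module $M$, there is a direct sum $Q$ of shifted perverse sheaves on $Y$ with $\Psm(M)\cong\bT Q$.
\end{enumerate}
\end{Thm}

Thus perverse cohomology cannot be dropped from Theorem \ref{Thm: main} at any bad prime. For odd $p$, the implication (1)$\Rightarrow$(2) is essentially in \cite{LL}; the main content is (3)$\Rightarrow$(1).

\begin{Rem}
We do not know whether $\Psm(M)\cong\bT(M^\phi)$ holds for \emph{all} $M$ when $p$ is good. We also do not claim that the isomorphism in Theorem \ref{Thm: criterion} is natural.
\end{Rem}

\subsection{Method and earlier work}
The approach of \cite{LL} needs spherical parity sheaves to be perverse. This holds for good primes \cite{MR} and fails in general \cite{JMW2}. Riche and Williamson \cite{RW} avoid the issue by using Iwahori--Whittaker sheaves, which leads to a different functor. Achar and Sobaje \cite{AS} have recently compared the two functors, again for good $p$. For the Smith theory of an automorphism of $G$, Feng \cite{Fe} has removed all restrictions on the prime by combining the Tate construction with constant term functors.

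As in \cite{LL}, and in the spirit of \cite{Fe}, we compute the weight spaces of $\pT n\Psm(M)$ by hyperbolic localization. What remains is to find the group action on them. We describe the divided power $E_\al^{(m)}$ by means of the orientation class of an affine cell of dimension $m$. This description is a variant of the use of the determinant line bundle by Ginzburg \cite{Gi}, Vasserot \cite{Va}, and Yun and Zhu \cite{YZ}. The relevant cell of dimension $pm$ has a fixed locus of dimension $m$, and the Euler class of the normal space has coefficient $((p-1)!)^m=(-1)^m$. Hence localization converts $E_\al^{(pm)}$ into $E_\al^{(m)}$, which is the rule defining the contraction.

The counterexamples in Theorem \ref{Thm: sharp} use the torsion in the cohomology of minimal nilpotent orbits found by Juteau \cite{Ju}.

\subsection{Outline}
Section \ref{Section: prelim} fixes notation, and Section \ref{Section: Tate} collects facts about the Tate category. Divided powers are treated in Section \ref{Section: divided}. We prove Theorem \ref{Thm: main} in Section \ref{Section: contraction}, and Theorems \ref{Thm: criterion} and \ref{Thm: sharp} in Section \ref{Section: perversity}.

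\section{Preliminaries}\label{Section: prelim}

\subsection{Notation}
Fix a maximal torus $T\subset G$ and opposite Borel subgroups $TU$ and $TU^-$. For a cocharacter $\mu$ of $T$, let $t^\mu$ be the corresponding point of $\Gr$ and put $d(\mu)=\la2\rho,\mu\ra$. For dominant $\lam$, the $G[[t]]$-orbit $\Gr^\lam$ of $t^\lam$ has dimension $d(\lam)$. For a simple root $\al$ of $G$, let $x_\al$ parametrize its root subgroup, and let $E_{\pm\al}$ be the Chevalley generators of $\mathrm{Lie}(G^\vee_\zz)$ of weights $\pm\al^\vee$. We write $\sT(\lam)$ for the indecomposable tilting module of highest weight $\lam$.

Each $H^j(\vp,\ff)$, $j\geq0$, is one-dimensional. Let $\hbar\in H^2(\vp,\ff)$ be the Chern class of the character $\vp\subset\cc^\times$. A product of two nonzero homogeneous classes is nonzero if one of them has even degree, or if $p=2$. Tate cohomology is $\hat H^*(\vp,-)=H^*(\vp,-)[\hbar^{-1}]$.

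\subsection{Conventions on sheaves}
We use the analytic topology, and all functors are derived. Coefficient complexes on $\Gr$ and $Y$ have finite-dimensional support. Such a complex is \emph{spherical} if its cohomology sheaves are constant along the $G[[t]]$-orbits (respectively, the $G[[t^p]]$-orbits). We write $K|_x$ for a stalk, $\chi$ for Euler characteristic, and $\Lambda_Z$ for the constant sheaf on a closed subset $Z$, extended by zero. Parity is always meant in the non-equivariant sense.

\subsection{Geometric Satake equivalence}
For $\Lambda=\zz,\qq,\ff$ we identify $\Perv_{sph}(\Gr;\Lambda)$ with $\Rep(G^\vee_\Lambda)$, compatibly with extension of scalars \cite{MV}. Every object has a unique equivariant structure for $G[[t]]\rtimes\Gm$, where $\Gm$ acts by loop rotation. Put
\[
S_\mu=U((t))t^\mu,\qquad S^-_\mu=U^-((t))t^\mu,\qquad \overline S_\mu=\bigcup_{\nu\leq\mu}S_\nu,\qquad \Sm_\mu=\bigcup_{\nu\geq\mu}S^-_\nu .
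\]
The last two sets are closed. The intersection $S_\lam\cap S_\mu^-$ is empty unless $\mu\leq\lam$, and $S_\mu\cap\Sm_\mu=\{t^\mu\}$.

A morphism $v:\Lambda_{\Sm_\mu}\to K[j]$ is a cohomology class of $K$ with supports in $\Sm_\mu$. Applying $H^*_c(S_\lam,-)$ to it gives a map
\[
v_*:H^a_c(S_\lam\cap\Sm_\mu,\Lambda)\lra H^{a+j}_c(S_\lam,K).
\]
For $\lam=\mu$, we may evaluate this on the class $1$ of the point $t^\mu$. We use the following facts about a spherical perverse sheaf $P$; see \cite[Theorems 3.5 and 3.6]{MV} and \cite[\S10]{BR}.
\begin{enumerate}
\item[(S1)] $H^j_c(S_\mu,P)=0$ for $j\neq d(\mu)$, and $H^{d(\mu)}_c(S_\mu,P)$ is the weight space $P_\mu$.
\item[(S2)] $\Hom(\Lambda_{\Sm_\mu},P[j])=0$ for $j<d(\mu)$. In degree $d(\mu)$, this group maps isomorphically to $H^{d(\mu)}_{S^-_\mu}(\Gr,P)$ by restriction, and to $P_\mu$ by $v\mapsto v_*(1)$.
\item[(S3)] Forgetting supports in (S2) gives the weight decomposition of the fiber functor $H^*(\Gr,P)$. The projection of $H^{d(\lam)}(\Gr,P)$ to $P_\lam$ is restriction to $H^{d(\lam)}(\overline S_\lam,P)\cong H_c^{d(\lam)}(S_\lam,P)$.
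\end{enumerate}
Since $t^\mu$ is the only $T$-fixed point of $S_\mu$, (S1) gives, over a field,
\begin{equation}\label{eqn: euler}
\chi(P|_{t^\mu})=(-1)^{d(\mu)}\dim P_\mu .
\end{equation}

\subsection{The Frobenius contraction functor}
For $M\in\Rep(G^\vee_\ff)$, the contraction $M^\phi$ is the $G^\vee_\ff$-module with weight spaces $(M^\phi)_\mu=M_{p\mu}$, on which $E_{\pm\al}^{(m)}$ acts as $E_{\pm\al}^{(pm)}$ acts on $M$. It exists for all $p$ \cite{GK0}, \cite[1.1]{GK}, and it takes tilting modules to tilting modules \cite[3.3]{GK}. These references treat simply connected groups. The general case follows by pulling back to the simply connected cover of the derived group of $G^\vee$ and retaining the grading by weights. Changing the sign of a pair $E_{\pm\al}$ does not change $M^\phi$.

\section{The Tate category}\label{Section: Tate}

\subsection{Perverse Tate cohomology}
Let $\vp$ act trivially on $Y$. An object of $D^b_c(Y;\ff[\vp])$ is \emph{perfect} if its stalks are perfect complexes of $\ff[\vp]$-modules. The Tate category $\mathrm{Sh}_c(Y;\mathcal T_0)$ is the Verdier quotient by the perfect objects. Let $\ep^*$ equip a complex with the trivial action, so that $\bT$ is $\ep^*$ followed by the projection. Let $\ep_*$ be the functor of derived $\vp$-invariants, which takes values in bounded-below complexes.

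The algebra $\ff[\vp]$ is local and self-injective. Hence a bounded complex of finitely generated modules is perfect exactly when its group cohomology is bounded, and $K$ is perfect exactly when $\ep_*K$ is bounded. The cone of $\hbar:K\to K[2]$ is always perfect, so the following colimit is eventually constant.

\begin{Def}
The \emph{perverse Tate cohomology} of $K$ is
\[
\pT n(K)=\varinjlim_r\,\pH^{n+2r}(\ep_*K).
\]
\end{Def}

For $n=0$ this is the functor of \cite{LL}, since the Tate complex used there computes $\ep_*$ in high degrees. The functors $\pT n$ and $K\mapsto\hat H^n(\vp,K|_y)$ are cohomological and vanish on perfect objects, so they descend to the Tate category.

\begin{Lem}\label{Lem: Tate}
\begin{enumerate}
\item If $\pT0(K)=\pT1(K)=0$, then $K$ is perfect.
\item For $Q\in D^b_c(Y;\ff)$ and $y\in Y$,
\[
\pT0(\bT Q)\cong\bigoplus_a\pH^a(Q),\qquad \hat H^0(\vp,\bT Q|_y)\cong\bigoplus_aH^a(Q|_y).
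\]
\end{enumerate}
\end{Lem}
\begin{proof}
In (1), $\ep_*K$ is bounded for the perverse $t$-structure and has finite-dimensional support, so it is bounded. Part (2) follows from $\ep_*\ep^*Q\cong\bigoplus_{j\geq0}Q[-j]$.
\end{proof}

\subsection{Localization and rank}
If $K$ is a $\vp$-equivariant constructible complex on a $\vp$-variety $X$, then restriction is an isomorphism
\begin{equation}\label{eqn: localization}
\res:H^n_{c,\vp}(X,K)\xrightarrow{\ \sim\ }H^n_{c,\vp}(X^\vp,K)\qquad\text{for }n\gg0.
\end{equation}
Indeed, $\vp$ acts freely on $X\setminus X^\vp$, so the equivariant cohomology with compact supports of this open set is bounded.

As in \cite{RW}, we can say more when the action extends to $\Gm$. For $A\in D^b_{\Gm,c}(\mathrm{pt};\ff)$, let $\rk A$ be the rank of $H^*_{\Gm}(A)$ over $H^*_{\Gm}(\mathrm{pt})=\ff[\hbar]$.

\begin{Lem}\label{Lem: rank}
\begin{enumerate}
\item $\dim H^n(\vp,A)=\rk A$ for $n\gg0$.
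\item The rank is subadditive in triangles and multiplicative in tensor products.
\item $|\chi(A)|\leq\rk A\leq\dim H^*(A)$.
\item For a $\Gm$-equivariant complex $K$ on $X$, we have $\rk R\Gamma_c(X,K)=\rk R\Gamma_c(X^\vp,K)$.
\end{enumerate}
\end{Lem}
\begin{proof}
Write $\rk A=r_0+r_1$, where $r_0$ and $r_1$ are the dimensions of $H^n_{\Gm}(A)$ for large even and large odd $n$. The circle bundle $B\vp\to B\Gm$ has Euler class $p\hbar=0$, so its Gysin sequence gives (1). Then (4) follows from \eqref{eqn: localization}.

The functor $H^*_{\Gm}(-)[\hbar^{-1}]$ is cohomological, with values in modules over the graded field $\ff[\hbar^{\pm1}]$. This gives subadditivity. The category is generated by the constant object $\ff$. By d\'evissage, the K\"unneth map is therefore an isomorphism after inverting $\hbar$, and we have $\chi(A)=r_0-r_1$ and $\rk A\leq\dim H^*(A)$.
\end{proof}

\section{Divided powers and semi-infinite orbits}\label{Section: divided}

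Throughout this section $\al$ is a simple root, $m\geq0$, and $\lam=\mu+m\al^\vee$. Let $H\supset T$ be the Levi subgroup with roots $\pm\al$.

\subsection{Cells}
Put $C(\mu,m)=S_\lam\cap\Sm_\mu$.

\begin{Lem}\label{Lem: cell}
The variety $C(\mu,m)$ is the affine space of points
\[
t^\lam x_\al(a_1t^{-1}+\dots+a_mt^{-m})\,G[[t]].
\]
Loop rotation acts on $a_j$ with weight $\la\al,\lam\ra-j$.
\end{Lem}
\begin{proof}
Let $\eta$ be a dominant cocharacter with centralizer $H$, and let $x\in S_\lam\cap S_\nu^-$ with $\mu\leq\nu\leq\lam$. The limits of $\eta(z)x$ at $0$ and $\infty$ lie in the components of $\Gr_H$ containing $t^\lam$ and $t^\nu$. These components coincide, so $\eta$ has the same weight at both limits on an equivariant ample line bundle. Thus $x$ is fixed by $\eta$, that is, $x\in\Gr_H$.

It follows that $x=t^\lam x_\al(g)G[[t]]$ for a unique $g\in t^{-1}\cc[t^{-1}]$. If $g$ has a pole of order $r>0$, the identity
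\[
\begin{pmatrix}1&g\\0&1\end{pmatrix}=
\begin{pmatrix}1&0\\g^{-1}&1\end{pmatrix}
\begin{pmatrix}g&0\\0&g^{-1}\end{pmatrix}
\begin{pmatrix}g^{-1}&1\\-1&0\end{pmatrix}
\]
shows that this point lies in $S^-_{\lam-r\al^\vee}$. So it lies in $\Sm_\mu$ exactly when $r\leq m$. The weights are read off by substituting $zt$ for $t$.
\end{proof}

Let $\xi\in H^{2m}_c(C(\mu,m),\Lambda)$ be the orientation class. By (S2), there is a natural map
\[
\Theta^m_\al:P_\mu\lra P_\lam,\qquad v_*(1)\longmapsto v_*(\xi)\qquad\bigl(v\in\Hom(\Lambda_{\Sm_\mu},P[d(\mu)])\bigr),
\]
compatible with extension of scalars.

\subsection{The action of divided powers}
The normalization in the next statement is closely related to \cite[Proposition 5.6]{YZ}. We include a proof valid for all reductive $G$.

\begin{Prop}\label{Prop: divided}
The signs of the generators $E_\al$ can be chosen so that $\Theta_\al^m=E_\al^{(m)}$ on $P_\mu$, for all $m$, all $\mu$, and all $P\in\Perv_{sph}(\Gr;\ff)$.
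\end{Prop}
\begin{proof}
We first work over $\qq$. Let $c\in H^2(\Gr,\zz)$ be the ample determinant class attached to the adjoint representation. It is primitive, so cup product with $c$ acts on the fiber functor as an element of $\mathrm{Lie}(G^\vee_\qq)$; see \cite{Gi} and \cite[\S5]{YZ}. Since $c$ has degree $2$, this element is $\sum_\beta a_\beta E_\beta$, with $\beta$ simple and $a_\beta\in\qq$. The component of $c^m$ from $P_\mu$ to $P_\lam$ is therefore $a_\al^mE_\al^m$.

Let $Z=\overline S_\lam\cap\Sm_\mu$. It is the union of the cells $C(\mu,j)$ for $0\leq j\leq m$, so $H^{2m}(Z)$ is generated by $\xi$. Each component of $\Gr_H$ is isomorphic, as a reduced ind-variety, to $\Gr_{SL_2}\simeq\Omega S^3$. Its integral cohomology is the divided power algebra on the ample generator, and $c$ restricts to $q$ times this generator for some $q>0$. The number $q$ is independent of the component, because $c$ is invariant under translation by cocharacters of the adjoint torus. By Lemma \ref{Lem: cell}, a translation with $\la\al,\lam\ra$ sent to $m$ takes $C(\mu,m)$ to the Schubert cell of dimension $m$ in its component. Hence
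\[
c^m|_Z=q^m\,m!\,\xi .
\]
For $v\in\Hom(\qq_{\Sm_\mu},P[d(\mu)])$, the restriction of $c^m\cup v$ to $\overline S_\lam$ is the image of $c^m|_Z$ under the map $H^{2m}(Z)\to H^{d(\lam)}(\overline S_\lam,P)$ induced by $v$. By (S3), we obtain
\begin{equation}\label{eqn: up to scalar}
\Theta_\al^m=u^mE_\al^{(m)},\qquad u=a_\al/q.
\end{equation}
The same identity holds on torsion-free representations of $G^\vee_\zz$.

We claim that $u=\pm1$. Take $\lam$ regular dominant and $m=\la\al,\lam\ra>0$, so that $\mu=s_\al\lam$. Let $P$ be the Weyl module over $\zz$ of highest weight $\lam$. The operator $E_\al^{(m)}$ is an isomorphism between the extremal weight spaces $P_\mu\cong\zz$ and $P_\lam\cong\zz$. It suffices to show that $\Theta_\al^m$ is one too.

The sheaf $P$ is supported on $\overline{\Gr^\lam}\subset\overline S_\lam$ and restricts to $\zz[d(\lam)]$ on the smooth variety $\Gr^\lam$. Both $S_\lam$ and $S_\mu^-$ meet the support only inside $\Gr^\lam$. The set $Z'=\Sm_\mu\cap\Gr^\lam$ lies between $C(\mu,m)$ and $Z$, so its Borel--Moore homology $H^{BM}_{2m}(Z')$ is $\zz$. The restriction isomorphism in (S2) factors through
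\[
H^{d(\mu)}_{Z'}(\Gr^\lam,P)=H^{BM}_{2m}(Z').
\]
Thus a generator $v$ restricts to the fundamental class, up to sign. Then $\pm v_*$ is the Gysin map of the closed embedding of affine spaces $C(\mu,m)\subset S_\lam\cap\Gr^\lam$, which is an isomorphism on top compactly supported cohomology. This proves the claim. We choose the sign of $E_\al$ so that $u=1$.

Finally, every representation over $\ff$ is a quotient of $\ff\otimes P$ for some finitely generated torsion-free representation $P$ over $\zz$, by \cite[\S2.2]{Se}. The proposition follows from \eqref{eqn: up to scalar} by naturality.
\end{proof}

\subsection{Complexes}
Let $L$ be a bounded-below spherical complex over $\ff$. By (S1), the maps from ${}^{\mathrm p}\tau^{\leq n}L$ to $L$ and to $\pH^n(L)[-n]$ induce isomorphisms
\begin{equation}\label{eqn: weights of complex}
H_c^{n+d(\nu)}(S_\nu,L)\cong\pH^n(L)_\nu .
\end{equation}

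\begin{Lem}\label{Lem: complexes}
For any $y:\ff_{\Sm_\mu}\to L[n+d(\mu)]$, we have $y_*(\xi)=E_\al^{(m)}y_*(1)$ in $\pH^n(L)_\lam$.
\end{Lem}
\begin{proof}
The vanishing in (S2) gives $\Hom(\ff_{\Sm_\mu},({}^{\mathrm p}\tau^{>n}L)[n+d(\mu)])=0$, so $y$ lifts to ${}^{\mathrm p}\tau^{\leq n}L$. Projecting the lift gives $\bar y:\ff_{\Sm_\mu}\to\pH^n(L)[d(\mu)]$. Under \eqref{eqn: weights of complex}, we have $y_*(1)=\bar y_*(1)$ and $y_*(\xi)=\bar y_*(\xi)$. Now apply Proposition \ref{Prop: divided}.
\end{proof}

\section{Frobenius contraction via localization}\label{Section: contraction}

Let $i:Y\to\Gr$ be the inclusion. We mark the subvarieties of $Y\cong\Gr$ with a superscript $Y$. The point of $Y$ labeled by $\mu$ is $t^{p\mu}$, and the orbit labeled by a dominant $\lam$ lies in $\Gr^{p\lam}$. In particular, for $M\in\Perv_{sph}(\Gr;\ff)$, the complex
\[
L=\ep_*i^*M
\]
is spherical, and $\pT n\Psm(M)$ is a representation of $G^\vee_\ff$.

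\subsection{Weight spaces}
The variety $S_{p\mu}$ is $\vp$-equivariantly isomorphic to the kernel of $U(\cc[t^{-1}])\to U$, so $(S_{p\mu})^\vp=S_\mu^Y$. By (S1), $R\Gamma_c(S_{p\mu},M)$ is $M_{p\mu}$ placed in degree $pd(\mu)$. The action of $\vp$ on it is trivial, because it extends to the connected group $\Gm$. For $n\gg0$, \eqref{eqn: localization} and \eqref{eqn: weights of complex} give isomorphisms
\begin{equation}\label{eqn: weight iso}
M_{p\mu}\otimes H^{n-(p-1)d(\mu)}(\vp,\ff)=H^{n+d(\mu)}_{c,\vp}(S_{p\mu},M)
\xrightarrow{\ \res\ }H_c^{n+d(\mu)}(S^Y_\mu,L)=\pH^n(L)_\mu .
\end{equation}
They commute with multiplication by $H^*(\vp,\ff)$. Only finitely many $S_{p\mu}$ meet the support of $M$, so one bound on $n$ works for all $\mu$. We record a consequence.

\begin{Lem}\label{Lem: multiplication}
For $n$ large and even, multiplication by any nonzero class in $H^j(\vp,\ff)$ is an isomorphism $\pH^n(L)\to\pH^{n+j}(L)$.
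\end{Lem}
\begin{proof}
This can be checked on weight spaces using \eqref{eqn: weight iso}. If $p$ is odd, then $n-(p-1)d(\mu)$ is even.
\end{proof}

Now fix $n\in\zz$. Choose nonzero classes $w_d\in\hat H^{n-(p-1)d}(\vp,\ff)$, for $d\in\zz$, such that
\begin{equation}\label{eqn: w}
w_d=-\hbar^{p-1}w_{d+2}.
\end{equation}
The choice of $w_0$ and $w_1$ is free and determines the rest. By \eqref{eqn: weight iso}, the formula $v\mapsto\res(w_{d(\mu)}v)$ for $v\in M_{p\mu}$ defines a $T^\vee$-equivariant linear isomorphism
\[
\Phi:M^\phi\lra\pT n\,\Psm(M),
\]
natural in $M$.

\subsection{The group action}
Theorem \ref{Thm: main} is a consequence of the following more precise statement.

\begin{Thm}
The map $\Phi$ is an isomorphism of $G^\vee_\ff$-modules.
\end{Thm}
\begin{proof}
Replacing $n$ by $n+2r$ and $w_d$ by $\hbar^rw_d$ does not change $\Phi$. We may therefore assume that \eqref{eqn: weight iso} applies and that the classes $w_d$ occurring below lie in ordinary group cohomology.

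Fix a simple root $\al$ and $\lam=\mu+m\al^\vee$. By Lemma \ref{Lem: cell}, the $\vp$-weights of $C(p\mu,pm)$ are $-1,-2,\dots,-pm$ modulo $p$. Its fixed locus is $C^Y(\mu,m)$, and each nontrivial character of $\vp$ occurs $m$ times in the normal space. Let $\tilde\xi\in H^{2pm}_{c,\vp}(C(p\mu,pm),\ff)$ be the equivariant orientation class. Its restriction to the fixed locus is $\xi^Y$ times the Euler class of the normal space. By Wilson's theorem,
\begin{equation}\label{eqn: Wilson}
\res\tilde\xi=\bigl((p-1)!\,\hbar^{p-1}\bigr)^m\xi^Y=(-\hbar^{p-1})^m\xi^Y .
\end{equation}

Let $v\in M_{p\mu}$. By (S2), it corresponds to a class in the lowest possible degree of the cohomology of $M$ with supports in $\Sm_{p\mu}$, and $\vp$ acts trivially on this group. So $v$ lifts uniquely to a $\vp$-equivariant morphism
\[
\tilde v:\ff_{\Sm_{p\mu}}\lra M[pd(\mu)].
\]
Forgetting equivariance identifies $H^{pd(\nu)}_{c,\vp}(S_{p\nu},M)$ with $M_{p\nu}$ for each $\nu$. Thus Proposition \ref{Prop: divided} gives
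\[
\tilde v_*(1)=v,\qquad \tilde v_*(\tilde\xi)=E_\al^{(pm)}v .
\]

Restrict to the connected component of $Y$ containing $t^{p\mu}$. It meets $\Sm_{p\mu}$ in $\overline S{}^{-,Y}_\mu$. By the adjunction between $\ep^*$ and $\ep_*$, the product $w_{d(\mu)}\tilde v|_Y$ is a morphism
\[
y:\ff_{\overline S{}^{-,Y}_\mu}\lra L[n+d(\mu)].
\]
The maps $\tilde v_*$ are $H^*(\vp,\ff)$-linear and commute with restriction to fixed loci. Hence $y_*(1)=\Phi(v)$. Since $d(\lam)=d(\mu)+2m$, equations \eqref{eqn: Wilson} and \eqref{eqn: w} give
\[
\Phi\bigl(E_\al^{(pm)}v\bigr)=\res\bigl(w_{d(\lam)}\tilde v_*(\tilde\xi)\bigr)
=w_{d(\lam)}(-\hbar^{p-1})^m\,(\tilde v|_Y)_*(\xi^Y)=y_*(\xi^Y).
\]
By Lemma \ref{Lem: complexes} applied on $Y$, the right side is $E_\al^{(m)}\Phi(v)$.

We have shown that $\Phi$ commutes with $T^\vee$ and with every $E_\al^{(m)}$. These divided powers generate the distribution algebra of the positive unipotent subgroup, in every characteristic \cite[II.1.12]{Ja}. So $\Phi$ is equivariant for a Borel subgroup of $G^\vee_\ff$. Restriction to a Borel subgroup is fully faithful \cite[II.4.7]{Ja}, and the theorem follows.
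\end{proof}

\section{Smith theory and perversity}\label{Section: perversity}

\subsection{The criterion}
We compare two estimates for the dimension of a space of equivariant morphisms.

\begin{proof}[Proof of Theorem \ref{Thm: criterion}]
Work on one connected component of $Y$ at a time. Put $P=M^\phi$, $K=i^*M$ and $L=\ep_*K$. Let $e$ be the total dimension of $\bigoplus_a\Hom(P,P[a])$. By hypothesis, $e=\chi(R\Hom(P,P))$.

By \eqref{eqn: euler}, the stalks of $K$ and $P$ at $t^{p\mu}$ have the same Euler characteristic up to the sign $(-1)^{(p-1)d(\mu)}$. This sign is constant on the component. So $K$ and $P$ have the same class, up to sign, in the Grothendieck group of spherical complexes. Therefore $|\chi(R\Hom(P,K))|=e$.

The group $\Gm$ acts on $Y$ through $\Gm/\vp$, and $P$ is equivariant for this quotient. Hence $R\Hom(P,K)$ is an object of $D^b_{\Gm,c}(\mathrm{pt};\ff)$, and $\Hom(P,L[n])=H^n(\vp,R\Hom(P,K))$. Lemma \ref{Lem: rank} gives
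\begin{equation}\label{eqn: lower}
\dim\Hom(P,L[n])\geq e\qquad\text{for }n\gg0 .
\end{equation}

On the other hand, perverse truncation of $L$ filters $\Hom(P,L[n])$ by subquotients of the groups $\Hom(P,\pH^{n-a}(L)[a])$, $a\geq0$. The piece with $a=0$ is the image of the edge map
\[
\Hom(P,L[n])\lra\Hom(P,\pH^n(L)).
\]
By Theorem \ref{Thm: main}, $\pH^b(L)\cong P$ for $b\gg0$. Each complex $R\Hom(P,\pH^b(L))$ is bounded, so for $n\gg0$ the dimensions of these groups add up to $e$. By \eqref{eqn: lower}, each subquotient is the whole group. In particular, the edge map is surjective.

Take $n$ large and even, and lift an isomorphism $P\to\pH^n(L)$ to $\Hom(P,L[n])$. By adjunction we get $f:\ep^*P\to K[n]$. Lemma \ref{Lem: multiplication} and $H^*(\vp,\ff)$-linearity show that $f$ induces isomorphisms on $\pT0$ and $\pT1$. By Lemma \ref{Lem: Tate}, its cone is perfect. Since $[n]\cong\mathrm{id}$ in the Tate category, we conclude that $\bT P\cong\Psm(M)$.
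\end{proof}

We can now prove (1)$\Rightarrow$(2) in Theorem \ref{Thm: sharp}. If $p$ is good, the spherical parity sheaves are perverse \cite[Corollary 1.6]{MR}, and so they are exactly the indecomposable tilting sheaves \cite[Proposition 3.3]{JMW2}. For tilting $M$, the contraction $M^\phi$ is tilting, hence perverse and parity. It therefore has no odd self-extensions \cite[\S2.2]{JMW1}, and Theorem \ref{Thm: criterion} applies.

The implication (2)$\Rightarrow$(3) is trivial. The rest of this section proves (3)$\Rightarrow$(1).

\subsection{An obstruction}

\begin{Lem}\label{Lem: obstruction}
Suppose that $\rk(M|_{t^0})\leq\dim M_0$, and that $\Psm(M)\cong\bT Q$ for a direct sum $Q$ of shifted perverse sheaves. Then the stalk of $M^\phi$ at $t^0$ has no odd cohomology.
\end{Lem}
\begin{proof}
By Lemma \ref{Lem: Tate} and Theorem \ref{Thm: main}, $M^\phi\cong\bigoplus_a\pH^a(Q)$. As $Q$ is the sum of its shifted perverse cohomology sheaves, the stalks of $Q$ and $M^\phi$ have the same total dimension. Lemmas \ref{Lem: Tate} and \ref{Lem: rank} and equation \eqref{eqn: euler} now give
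\[
\dim H^*(M^\phi|_{t^0})=\dim\hat H^0(\vp,M|_{t^0})=\rk(M|_{t^0})\leq\dim M_0=\chi(M^\phi|_{t^0}).\qedhere
\]
\end{proof}

Assume from now on that $p$ is bad. It is enough to find a tilting module $M$ such that
\begin{equation}\tag{$*$}\label{eqn: goal}
\rk(M|_{t^0})\leq\dim M_0\qquad\text{and}\qquad H^{\mathrm{odd}}(M^\phi|_{t^0})\neq0 .
\end{equation}
This concerns only the neutral components of $\Gr$ and $Y$. These are products over the simple factors of the simply connected cover of the derived group. We may therefore assume that $G$ is simple and simply connected. Let $\al_0$ be the highest root, so that $\theta=\al_0^\vee$ is the dominant short coroot.

The next lemma supplies the first half of \eqref{eqn: goal} without any parity assumption.

\begin{Lem}\label{Lem: small}
Let $\lam$ be dominant with $\la\al_0,\lam\ra\leq p$, let $A=\sT(\lam)$, and let $M=A\otimes A^*$. Then $\rk(M|_{t^0})\leq\dim M_0$.
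\end{Lem}
\begin{proof}
Let $\nu\leq\lam$ be dominant. The orbit $\Gr^\nu$ is covered by the $G$-translates of the affine space $U[[t]]t^\nu$. The loop rotation weights of this space are the integers $j$ with $0\leq j<\la\beta,\nu\ra$, for positive roots $\beta$. All of them are less than $p$, so $(\Gr^\nu)^\vp$ is the flag variety $Gt^\nu$. Hence $(\overline{\Gr^\lam})^\vp$ is paved by Bruhat cells $Ut^\nu$, where $\nu$ now runs over all weights of $A$. The cell $Ut^\nu$ is the intersection of this fixed locus with $S_\nu$.

For a $U\times\Gm$-equivariant complex $K$, the complex $R\Gamma_c(Ut^\nu,K)$ is a shift of $K|_{t^\nu}$. If $B$ is any spherical perverse sheaf supported on $\overline{\Gr^\lam}$, Lemma \ref{Lem: rank}(4) and (S1) therefore give
\[
\rk(B|_{t^\nu})=\rk R\Gamma_c(S_\nu,B)=\dim B_\nu .
\]

The fiber of the convolution map over $t^0$ is $\Gm$-equivariantly isomorphic to $\Gr$. Thus $M|_{t^0}\cong R\Gamma(\Gr,A\otimes_\ff B)$, where the tensor product is that of sheaves and $B$ is the pullback of $A^*$ under inversion on $G[[t]]\backslash G((t))/G[[t]]$. The sheaf $B$ is spherical, perverse, and supported on $\overline{\Gr^\lam}$. By \eqref{eqn: euler}, $\dim B_\nu=\dim(A^*)_{-\nu}=\dim A_\nu$. Localizing to the fixed locus and using Lemma \ref{Lem: rank}(2), we get
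\[
\rk(M|_{t^0})\leq\sum_\nu\rk(A|_{t^\nu})\rk(B|_{t^\nu})=\sum_\nu(\dim A_\nu)^2=\dim M_0.\qedhere
\]
\end{proof}

\subsection{Minimal singularities}
Near $t^0$, the variety $\overline{\Gr^\theta}=\Gr^\theta\sqcup\{t^0\}$ is isomorphic to the closure of the minimal nilpotent orbit $\Omin$ of $\mathrm{Lie}(G)$, which has even dimension $d(\theta)$ \cite{MOV}. We use the following result from \cite{Ju} and \cite[Proposition 4.22]{JMW1}.

\begin{Prop}\label{Prop: Juteau}
The group $H^m(\Omin,\zz)$ has $p$-torsion for some $m<d(\theta)$ if and only if $p$ is bad and $(G,p)$ is neither $(G_2,2)$ nor $(F_4,3)$. When there is no such torsion, the parity sheaf on $\overline{\Gr^\theta}$ is perverse.
\end{Prop}

Suppose first that $(G,p)$ is not one of these two pairs. The orbit $\Omin$ is a $\cc^\times$-bundle over a flag variety, so the Gysin sequence shows that its torsion lies in even degrees. Hence $H^b(\Omin,\ff)\neq0$ for some odd $b\leq d(\theta)-3$. Let $P$ be a spherical perverse sheaf supported on $\overline{\Gr^\theta}$. Its costalk at $t^0$ vanishes in negative degrees, so
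\[
H^j(P|_{t^0})\cong H^{j+d(\theta)}(\Omin,\ff)\otimes P_\theta\qquad\text{for }j\leq-2 .
\]
Thus $P$ has odd stalk cohomology at $t^0$ as soon as $P_\theta\neq0$.

Normalize the invariant form on the coroot lattice by $(\theta,\theta)=2$. This lattice is even, and its vectors of norm $2$ are the short coroots. Define
\[
\lam'=\begin{cases}\theta&\text{if }p=2,\\[2pt] \frac{p-1}2\,\theta+\theta'&\text{if $p$ is odd},\end{cases}
\]
where $\theta'$ is a short coroot with $(\theta,\theta')=1$. Such a coroot exists for odd $p$, since $G$ then has type $G_2$ or $E$. We have
\[
\la\al_0,\lam'\ra=p,\qquad|\la\beta,\lam'\ra|\leq p\ \text{ for all roots }\beta,\qquad(\lam',\lam')<p^2 .
\]
This is clear for $p=2$. For odd $p$, we have $(\lam',\lam')=(p^2+3)/2$. Moreover, for $\beta\neq\pm\al_0$ we have $|\la\beta,\theta\ra|\leq1$ and $|\la\beta,\theta'\ra|\leq2$, so that $|\la\beta,\lam'\ra|\leq(p+3)/2\leq p$.

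Let $\lam$ be the dominant conjugate of $\lam'$, and let $M=\sT(\lam)\otimes\sT(\lam)^*$. This module is tilting, and Lemma \ref{Lem: small} applies to it. Its weights have length less than $2p$, so the weights of $M^\phi$ have norm less than $4$. Hence $M^\phi$ is supported on $\overline{\Gr^\theta}$. Finally,
\[
p\theta=\lam'-s_{\al_0}\lam'
\]
is a weight of $M$, so $(M^\phi)_\theta\neq0$. This proves \eqref{eqn: goal}.

\subsection{The two remaining cases}
Let $(G,p)$ be $(G_2,2)$ or $(F_4,3)$, and let $\gamma$ be the dominant long coroot. The adjoint representation of $G^\vee_\ff$ is simple in both cases, so $\sT(\gamma)$ is the intersection cohomology sheaf of $\overline{\Gr^\gamma}$.

\begin{Lem}\label{Lem: adjoint}
The stalk of $\sT(\gamma)$ at $t^0$ has nonzero odd cohomology.
\end{Lem}
\begin{proof}
Let $X=\overline{\Gr^\gamma}\cap G[t^{-1}]t^0$, a normal open neighborhood of $t^0$ in $\overline{\Gr^\gamma}$. By \cite[Theorem 1.1 and \S3]{AH}, it is finite over the closure of a nilpotent orbit of dimension $d(\gamma)$. For $G_2$ this is the orbit $G_2(a_1)$, of dimension $10$, and the map restricts to a connected double cover of it. For $F_4$ it is the orbit $\tilde A_1$, of dimension $22$, and the map is birational.

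Let $\mathcal O'$ be the minimal nilpotent orbit of type $D_4$, respectively $E_6$. By \cite{BK}, the two orbit closures above are the quotients of $\overline{\mathcal O'}$ by the groups of diagram automorphisms $\mathfrak S_3$ and $\mathfrak S_2$. The fundamental group of $G_2(a_1)$ is $\mathfrak S_3$, which has a unique subgroup of index $2$. By normality, it follows that $X\cong\overline{\mathcal O'}/\Gamma$, where $\Gamma$ is the group of diagram automorphisms of order $3$, respectively $2$.

In both cases $|\Gamma|$ is prime to $p$. So $\sT(\gamma)|_X$ is the $\Gamma$-invariant summand of the direct image of the intersection cohomology sheaf of $\overline{\mathcal O'}$. Consequently
\[
H^{b-d(\gamma)}(\sT(\gamma)|_{t^0})\cong H^b(\mathcal O',\ff)^\Gamma\qquad\text{for }b<d(\gamma).
\]

Let $h$ be the Coxeter number of $D_4$, respectively $E_6$. For $0\leq j\leq h-3$, the Gysin sequence and the Chevalley formula describe $H^{2j+1}(\mathcal O',\ff)$ as follows \cite{Ju}. It is the kernel of the map from the $\ff$-vector space with basis the roots of height $h-1-j$ to the one with basis the roots of height $h-2-j$, which sends a root to the formal sum of the roots obtained by subtracting a simple root from it. The group $\Gamma$ acts by permuting roots.

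For $D_4$, the sum of the three roots of height $3$ maps to twice the sum of the three roots of height $2$. This gives a nonzero invariant class in $H^5(\mathcal O',\ff)$ when $p=2$. For $E_6$, denote a root by its support in Bourbaki's numbering. Then
\[
[1345]+[3456]+[2345]-[1234]-[2456]\longmapsto3\,[345],
\]
which gives a nonzero invariant class in $H^{15}(\mathcal O',\ff)$ when $p=3$. So the stalk is nonzero in degree $-5$, respectively $-7$.
\end{proof}

By Proposition \ref{Prop: Juteau} and \cite[Proposition 3.3]{JMW2}, the sheaf $V=\sT(\theta)$ is parity. So is the tilting sheaf
\[
M=V^{\otimes2p}.
\]
Indeed, $V$ is a summand of the direct image of a constant sheaf under a Bott--Samelson resolution. Convolution with such a direct image is an iterated push-pull along $\mathbb P^1$-fibrations, which preserves parity for every $p$ \cite[\S4.1]{JMW1}. Lemma \ref{Lem: rank} and \eqref{eqn: euler} now give $\rk(M|_{t^0})\leq\dim M_0$. By Lemma \ref{Lem: adjoint}, it remains to show that $\sT(\gamma)$ is a summand of the tilting module $M^\phi$.

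The nonzero weights of $V$ are the short coroots, each with multiplicity one. Those on which $(\,\cdot\,,\gamma)$ is maximal have the form
\[
\tfrac12\gamma\pm f_1,\ \dots,\ \tfrac12\gamma\pm f_s,
\]
where the $f_j$ are pairwise orthogonal and orthogonal to $\gamma$, and $\theta=\frac12\gamma+f_1$. Here $s=1$ for $G_2$ and $s=3$ for $F_4$. Thus the multiplicity of $\frac r2\gamma+\sum n_jf_j$ in $V^{\otimes r}$ is the number of walks of length $r$ from $0$ to $(n_j)$ in $\zz^s$.

All weights of $M^\phi$ are $\leq2\theta$. The dominant weights $\eta$ with $\gamma<\eta\leq2\theta$ are $2\theta=\gamma+2f_1$ and, for $F_4$ only, $\omega=\gamma+f_1+f_2$ (after relabeling the $f_j$). Each such $\sT(\eta)$ is a summand of $V\otimes V$. For $\omega$ this holds because it is the highest weight of the summand $\bigwedge^2V$. Hence $\dim\sT(\eta)_\gamma\leq\dim(V\otimes V)_\gamma=2s$. Also, $\sT(\eta)$ occurs in $M^\phi$ at most $\dim M_{p\eta}$ times. The multiplicity of $\sT(\gamma)$ in $M^\phi$ is therefore at least
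\[
\dim M_{p\gamma}-2s\sum_\eta\dim M_{p\eta}=
\begin{cases}6-2\cdot1&\text{for }(G_2,2),\\ 1860-6\,(1+20)&\text{for }(F_4,3).\end{cases}
\]
Both numbers are positive. This proves \eqref{eqn: goal} and completes the proof of Theorem \ref{Thm: sharp}.\qed

\end{document}
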